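\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\mt}{\widetilde{m}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{On Julia limiting directions and normal families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Fletcher's two main theorems on the Julia limiting directions of quasiregular mappings of transcendental type. Both follow from one criterion involving growth along a ray. The first theorem says that a minimum modulus condition makes every direction Julia limiting, and our proof needs no assumption on the topology of the quasi-Fatou set. The second realizes certain subsets of $S^2$ as sets of Julia limiting directions. Here a flow on the sphere replaces the theory of quasiballs, and the regularity hypothesis on the boundary disappears.
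\end{abstract}

\maketitle

\section{Introduction}

The Julia set of a transcendental entire function is unbounded, and one can ask in which directions it approaches infinity. Qiao \cite{Qiao} called these the limiting directions of the Julia set, and proved that they fill the whole circle when the lower order is at most $1/2$. Wang and Yao \cite{WY} showed that, with no restriction on growth, any non-empty compact subset of the circle can occur. Huang, Wang and Yao \cite{HWY} have recently achieved this within the Eremenko--Lyubich class.

Bergweiler and Nicks \cite{BN} attached a Julia set $J(f)$ to each quasiregular mapping $f:\R^n\to\R^n$ of transcendental type. Its limiting directions were introduced by Fletcher \cite{Fletcher} and studied further by Fletcher and Steranka \cite{FS}.

\begin{definition}
A point $\xi\in S^{n-1}$ is a {\it Julia limiting direction} of $f$ if $x_k/|x_k|\to\xi$ for some points $x_k\in J(f)$ with $|x_k|\to\infty$. These directions form a closed set, written $L(f)$.
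\end{definition}

The two main theorems of \cite{Fletcher} give a sufficient condition for $L(f)=S^{n-1}$ and a family of sets that occur as $L(f)$ in dimension three. They are proved there by unrelated methods. The aim of this paper is to derive both from one normal family argument.

\section{Statement of results}

{\bf Notation:} Throughout, $n\geq 2$. We write $B(x,r)$ and $S(x,r)$ for the open ball and the sphere with centre $x$ and radius $r$. For a mapping $f$ of $\R^n$ and $\xi\in S^{n-1}$, put
\[ M(r,f)=\max_{|x|=r}|f(x)|,\qquad m(r,f)=\min_{|x|=r}|f(x)|,\qquad M_\xi(r,f)=\max_{0\leq t\leq r}|f(t\xi)|. \]
References to \cite{Fletcher} are to its arXiv version. The first result is \cite[Theorem 2.2]{Fletcher}.

\begin{theorem}\label{thm:all}
Let $f:\R^n\to\R^n$ be quasiregular of transcendental type, and let $\alpha>1$ and $\delta>0$. If, for every large $r$, some $s\in[r,\alpha r]$ satisfies $m(s,f)\geq\delta M(r,f)$, then $L(f)=S^{n-1}$.
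\end{theorem}

The argument in \cite{Fletcher} compares three hyperbolic-type metrics in order to bound $f$ in a sector that misses $J(f)$. That bound, \cite[Theorem 4.2]{Fletcher}, assumes that the quasi-Fatou component $U$ containing the sector has an unbounded complementary component, and the assumption is not checked when the bound is applied. Whether it always holds is recorded as open in \cite{FS}, where it is imposed as a hypothesis. If it is granted, the one paragraph proving Lemma~\ref{lem:ray} replaces all the metric estimates; see Remark~\ref{rem:hull}. We do not grant it, and Section~\ref{sec:infinite} supplies the missing case.

The second result concerns the inverse problem.

\begin{theorem}\label{thm:inverse}
Let $D_1,\ldots,D_m$ be pairwise disjoint domains in $S^2$, each conformally equivalent to the unit disk, and let $E=\overline{D_1}\cup\cdots\cup\overline{D_m}$. Then $E=L(f)$ for some quasiregular mapping $f:\R^3\to\R^3$ of transcendental type and of order $2$.
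\end{theorem}

This contains \cite[Theorem 2.4]{Fletcher}, where the $D_j$ have disjoint closures and are bounded by Jordan curves that satisfy an inner chordarc condition on both sides. As in \cite{Fletcher}, we place copies of a mapping of Nicks and Sixsmith \cite{NS} in disjoint cones. Fletcher uses the cones over the $D_j$. He shows that they are ambient quasiballs by theorems of V\"ais\"al\"a and Gehring, and he locates the Julia set by a covering lemma and results on the fast escaping set. We need none of these steps. We use small round cones, and let a flow on $S^2$ spread the Julia limiting directions over the rest of $E$.

Both theorems rest on the following criterion.

\begin{theorem}\label{thm:ray}
Let $f:\R^n\to\R^n$ be quasiregular of transcendental type and let $\xi\in S^{n-1}$. If there is $T>1$ such that
\begin{equation}\label{eq:ray}
\lim_{r\to\infty}\frac{M_\xi(Tr,f)}{M_\xi(r,f)}=\infty,
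\end{equation}
then $\xi\in L(f)$.
\end{theorem}

The principle that fast growth in a direction makes it Julia limiting is due to Qiao \cite{Qiao} and to Wang and Yao \cite{WY} in the plane, and it underlies \cite[Theorem 4.2]{Fletcher}. Applying Miniowitz's theorem to rescalings of $f$ is a technique from \cite{Berg,BDF,BN}. Our use of Harnack's inequality is in the spirit of Lewis \cite{Lewis}, and Lemma~\ref{lem:min} is close to the discussion of the pits effect in \cite[Section 8]{BN}.

Section 3 lists the results that we quote. Theorems~\ref{thm:ray} and~\ref{thm:all} are proved in Section 4, and Theorem~\ref{thm:inverse} in Section 5.

\section{Preliminaries}

\subsection{Quasiregular mappings}

Our reference is \cite{Rickman}. A continuous mapping $g\in W^{1,n}_{\rm loc}$ is {\it quasiregular} if $|g'|^n\leq K\det g'$ almost everywhere for some constant $K$. It is {\it $K$-quasiregular} if its inner and outer dilatations are at most $K$. A non-constant quasiregular mapping $g$ is open, so $|g|$ has no local maxima, and no local minima other than zeros.

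A non-constant quasiregular mapping $f:\R^n\to\R^n$ is of {\it transcendental type} if $f(x)$ does not tend to $\infty$ as $x\to\infty$. Its {\it order} is $\limsup_{r\to\infty}(n-1)\log\log M(r,f)/\log r$. By \cite[Lemmas 3.3 and 3.4]{Berg}, a mapping of transcendental type satisfies
\begin{equation}\label{eq:growth}
\frac{M(2r,f)}{M(r,f)}\to\infty\quad\text{and}\quad\frac{\log M(r,f)}{\log r}\to\infty\qquad\text{as }r\to\infty.
\end{equation}

A point lies in the {\it Julia set} $J(f)$ if, for each of its neighbourhoods $U$, the complement of $\bigcup_{k\geq1}f^k(U)$ has capacity zero. In particular, this complement contains no ball. The set $J(f)$ is closed and satisfies $f^{-1}(J(f))\subset J(f)$, and it is infinite by \cite[Theorem 1.1]{BN}. It is also unbounded, since otherwise $f$ would omit infinitely many values near its essential singularity, contrary to Rickman's theorem \cite[Theorem IV.2.27]{Rickman}. The complement of $J(f)$ is the {\it quasi-Fatou set}.

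\subsection{The theorems of Harnack and Montel}

Away from the zeros of a $K$-quasiregular mapping $g$, the function $\log|g|$ solves an elliptic equation whose structure constants depend only on $n$ and $K$ \cite[Corollary VI.2.8]{Rickman}. Harnack's inequality for such equations \cite[Theorem 6.2]{HKM} gives the following.

\begin{lemma}\label{lem:harnack}
Let $X$ be a compact subset of a domain $V\subset\R^n$. Let $g:V\to\R^n\setminus\{0\}$ be $K$-quasiregular, let $c\in\R$, and suppose that $v=c\pm\log|g|$ is non-negative in $V$. Then $\max_Xv\leq C\min_Xv$, where $C\geq1$ depends only on $n$, $K$ and the pair $(V,X)$ up to similarity.
\end{lemma}

\begin{lemma}\label{lem:montel}
There is $q=q(n,K)$ with the following property. Let $g_k:V\to\R^n$ be $K$-quasiregular mappings of a domain $V$. Suppose that $g_k$ omits $q$ values, and that these values converge as $k\to\infty$ to $q$ distinct points of $\R^n$. Then a subsequence of $(g_k)$ converges locally uniformly in $V$, either to a mapping $V\to\R^n$ or to $\infty$.
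\end{lemma}

This is Miniowitz's version of Montel's theorem \cite[Theorem 5]{Miniowitz}, with $\infty$ as a further omitted value. The dichotomy holds because the closed set on which the limit equals $\infty$ is also open, by Lemma~\ref{lem:harnack}.

\subsection{Scaling limits}

Let $f$ be of transcendental type, write $J=J(f)$, and let $r_k\to\infty$. After passing to a subsequence, the compact sets $(J/r_k)\cup\{\infty\}$ converge in the Hausdorff metric of $\R^n\cup\{\infty\}$ to a set $P\cup\{\infty\}$, where $0\in P\subset\R^n$. We call $P$ a {\it scaling limit} of $J$ along $(r_k)$.

Each point of $P$ is a limit of points of $J/r_k$. A compact set $X\subset\R^n\setminus P$ misses $J/r_k$ for large $k$, and then $f(r_kz)\notin J$ for all $z\in X$.

\section{When every direction is Julia limiting}

In this section $f:\R^n\to\R^n$ is $K$-quasiregular of transcendental type and $J=J(f)$. We drop $f$ from the notation $M$, $m$ and $M_\xi$.

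\subsection{Growth along a ray}

\begin{lemma}\label{lem:ray}
If $J$ has an infinite scaling limit and \eqref{eq:ray} holds, then $\xi\in L(f)$.
\end{lemma}

\begin{proof}
Let $P$ be an infinite scaling limit along $(R_k)$. The function $M_\xi$ is continuous and, by \eqref{eq:ray}, unbounded. So there are $r_k\to\infty$ with $M_\xi(r_k)=R_k$ for large $k$. Suppose that $\xi\notin L(f)$. Then the segment $[\xi,T\xi]$ has a connected neighbourhood $V$ such that $r_kV$ misses $J$ for large $k$. In $V$ the mappings
\[ g_k(z)=f(r_kz)/R_k \]
omit $J/R_k$, so they omit values converging to $q$ distinct points of $P$. Since $|g_k(\xi)|\leq1$, Lemma~\ref{lem:montel} gives a subsequence that is uniformly bounded on $[\xi,T\xi]$. Along this subsequence $M_\xi(Tr_k)=O(M_\xi(r_k))$, contrary to \eqref{eq:ray}.
\end{proof}

\begin{remark}\label{rem:hull}
Suppose, as in \cite[Theorem 4.2]{Fletcher}, that an unbounded quasi-Fatou component $U$ has an unbounded complementary component. Then every large sphere $S(0,r)$ meets $\partial U\subset J$, so every scaling limit is infinite. In that setting the next subsection can be skipped.
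\end{remark}

\subsection{An infinite scaling limit}\label{sec:infinite}

\begin{proposition}\label{prop:infinite}
Some scaling limit of $J$ is infinite.
\end{proposition}

The idea is borrowed from the classical fact that exceptional points of a rational map are superattracting. If $J$ were concentrated near finitely many points at every large scale, then $f$ would contract near one of them, and this would trap a neighbourhood of a Julia point. We set
\[ \mt(r)=\max_{r\leq s\leq2r}m(s), \]
which is a continuous function of $r$.

\begin{lemma}\label{lem:min}
If every scaling limit of $J$ is finite, then $\mt(r)/r\to\infty$ as $r\to\infty$.
\end{lemma}

\begin{proof}
It suffices to prove this along a subsequence of any given sequence $r_k\to\infty$. We may assume that there is a scaling limit $P$ along $(r_k)$. Choose $s\in[1,2]$ and an open shell $V$ about $S(0,s)$ whose closure misses $P$. For large $k$ the mapping $g_k(z)=f(r_kz)$ omits the infinite set $J$ in $V$, and $\max_{S(0,s)}|g_k|\to\infty$. By Lemma~\ref{lem:montel}, a subsequence tends to $\infty$ locally uniformly in $V$. Lemma~\ref{lem:harnack}, applied to $\log|g_k|$ in a thinner shell, gives $\log M(sr_k)\leq C\log m(sr_k)$. Hence $m(sr_k)/r_k\to\infty$ by \eqref{eq:growth}.
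\end{proof}

\begin{lemma}\label{lem:contract}
If every scaling limit of $J$ is finite, then there are $\epsilon\in(0,1/2]$ and $R>1$ such that for each $y\in J$ with $|y|>R$ some $x\in J$ satisfies
\begin{equation}\label{eq:contract}
1\leq|x|\leq|y|/2\quad\text{and}\quad f(B(x,\epsilon|x|))\subset B(y,\epsilon|y|).
\end{equation}
\end{lemma}

\begin{proof}
For large $|y|$, let $r(y)$ be the largest solution of $\mt(r)=2|y|$. By Lemma~\ref{lem:min} it exists, and $r(y)\to\infty$ and $r(y)/|y|\to0$ as $y\to\infty$. Since $M(2r(y))\geq2|y|$, we also have $M(4r(y))/|y|\to\infty$ by \eqref{eq:growth}.

Suppose that the lemma fails. Then for each $k\geq2$ there are arbitrarily large $y_k\in J$ for which no $x\in J$ satisfies \eqref{eq:contract} with $\epsilon=1/k$. Put
\[ r_k=r(y_k),\qquad u_k(z)=\log\frac{|f(r_kz)-y_k|}{|y_k|}, \]
taking $|y_k|\geq k$ so large that $\max_{S(0,4)}u_k\geq k$. We pass to subsequences below without changing the indices. We may thus assume that there is a scaling limit $P$ along $(r_k)$. As $y_k\in J$, the function $u_k$ is finite on any given compact subset of $\R^n\setminus P$ once $k$ is large. Fix $\rho\geq4$ with $P\subset B(0,\rho)$, and for $p\in P$ and $t>0$ put
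\[ A_k=\max_{S(0,\rho)}u_k\geq k,\qquad a_k(p,t)=\max_{S(p,t)}u_k. \]
By the maximum principle these are also the maxima over the corresponding closed balls.

\smallskip
{\it Step 1: for fixed $p$ and $t$, we have $a_k(p,t)\geq-\log k$ when $k$ is large.}
For $p=0$ this holds because $u_k(0)\to0$. For $p\neq0$, take $x_k\in J$ with $x_k/r_k\to p$. Then $1\leq|x_k|\leq|y_k|/2$ for large $k$. By the choice of $y_k$, there is $w_k\in B(x_k,|x_k|/k)$ with $u_k(w_k/r_k)\geq-\log k$. Since $w_k/r_k\to p$, the claim follows.

\smallskip
{\it Step 2: given $\eta>0$, there are arbitrarily small $t>0$ such that, for large $k$,}
\begin{equation}\label{eq:lower}
u_k+\eta A_k\geq0\quad\text{in }B(0,2\rho)\setminus\bigcup_{p\in P}\overline{B}(p,t).
\end{equation}
Let $t$ range over small numbers of the form $2^{-j}$. By Step 1 and a diagonal argument, we may assume that $a_k(p,t)/A_k$ converges to some $a(p,t)\in[0,1]$ for all $p$ and $t$. This limit is monotone in $t$, so $a(p,2t)-a(p,t)\to0$ as $t\to0$. Lemma~\ref{lem:harnack}, applied to $a_k(p,2t)-u_k$ in the shell $t/2<|z-p|<2t$, shows that for large $k$
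\[ \min_{S(p,t)}u_k\geq a_k(p,2t)-C_1\bigl(a_k(p,2t)-a_k(p,t)\bigr), \]
where $C_1$ depends only on $n$ and $K$. Hence, for $t$ small and then $k$ large, $u_k\geq-\eta A_k$ on each of the finitely many spheres $S(p,t)$. Next, $\mt(2\rho r_k)>2|y_k|$ by the maximality of $r_k$, so $u_k>0$ on some sphere $S(0,s_k)$ with $2\rho\leq s_k\leq4\rho$. The minimum principle in $B(0,s_k)\setminus\bigcup_p\overline{B}(p,t)$ now gives \eqref{eq:lower}.

\smallskip
{\it Step 3: the contradiction.}
Fix $s\in[1,2]$ such that $S(0,s)$ misses $P$. Since $m(sr_k)\leq\mt(r_k)=2|y_k|$, we have $\min_{S(0,s)}u_k\leq\log3$. Fix a domain $V$, relatively compact in $B(0,2\rho)\setminus P$, that contains $X=S(0,s)\cup S(0,\rho)$. Let $C_2$ be the constant of Lemma~\ref{lem:harnack} for $(V,X)$. Use Step 2 with $\eta=1/(2C_2)$, and with $t$ so small that the balls $\overline{B}(p,t)$ miss $V$. For large $k$ we obtain
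\[ A_k\leq\max_X(u_k+\eta A_k)\leq C_2(\log3+\eta A_k)=C_2\log3+A_k/2. \]
This is impossible because $A_k\geq k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:infinite}]
Suppose not, and take $\epsilon$ and $R$ from Lemma~\ref{lem:contract}. Start from $y\in J$ with $|y|>R$ and apply that lemma repeatedly. The modulus is at least halved each time, so we obtain points $x_0,\ldots,x_N=y$ of $J$, all of modulus at least $1$, such that $|x_0|\leq R$ and
\[ f^j(B(x_0,\epsilon))\subset B(x_j,\epsilon|x_j|)\subset\R^n\setminus B(0,1/2)\qquad\text{for }1\leq j\leq N. \]
Let $y\to\infty$ in $J$. Then $N\to\infty$, because $|f^N(x_0)|\geq|y|/2$ and each iterate is bounded on $\overline{B}(0,R)$. The points $x_0$ accumulate at some $x\in J$, and every iterate of $f$ omits $B(0,1/2)$ on $B(x,\epsilon/2)$. This contradicts the definition of $J$.
\end{proof}

Theorem~\ref{thm:ray} follows at once from Lemma~\ref{lem:ray} and Proposition~\ref{prop:infinite}.

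\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $\xi\in S^{n-1}$. For large $r$ there is $s\in[2r,2\alpha r]$ with $|f(s\xi)|\geq\delta M(2r)$. By \eqref{eq:growth},
\[ \frac{M_\xi(2\alpha r)}{M_\xi(r)}\geq\delta\,\frac{M(2r)}{M(r)}\to\infty. \]
So $\xi\in L(f)$ by Theorem~\ref{thm:ray}.
\end{proof}

\section{The inverse problem}

\subsection{The mapping of Nicks and Sixsmith}

In \cite[Theorem 5 and Sections 5--6]{NS}, a quasiregular mapping $F:\R^3\to\R^3$ of transcendental type is constructed with the following properties. The difference $F-\id$ vanishes for $x_3\leq0$ and is periodic in $x_1$ and $x_2$. For large $x_3$ it equals a Zorich map, whose modulus lies between two positive constant multiples of $e^{x_3}$. Consequently $F$ has order $2$, and for each fixed $\zeta\in S^2$ with $\zeta_3>0$,
\begin{equation}\label{eq:F}
\log|F(r\zeta)|=\zeta_3r+O(1)\qquad\text{as }r\to\infty.
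\end{equation}
We need no information about $J(F)$.

\subsection{A flow on the sphere}

Let $D=D_1\cup\cdots\cup D_m$, choose conformal maps $\psi_j$ from the unit disk $\D$ onto $D_j$, and put $p_j=\psi_j(0)$.

\begin{lemma}\label{lem:flow}
There is an orientation-preserving $C^1$ diffeomorphism $\gamma$ of $S^2$, equal to the identity outside $D$, such that $\gamma^k(\xi)\to p_j$ as $k\to\infty$ for every $\xi\in D_j$.
\end{lemma}

\begin{proof}
Let $X$ be the vector field on $D$ that corresponds to $z\mapsto-z$ under each $\psi_j$. Choose smooth functions $\chi_i\geq0$, $i\geq1$, with compact support in $D$ and with no common zero in $D$. Multiplying them by small positive constants, we may assume that $\chi_i$ and $\chi_iX$, extended by zero, have $C^1$ norms at most $2^{-i}$ on $S^2$. Then $\sum_i\chi_iX$ is a $C^1$ vector field on $S^2$ that vanishes outside $D$. Let $\gamma$ be the time-one map of its flow. In the coordinate $z=\psi_j^{-1}(\xi)$ the flow is given by $\dot z=-\lambda(z)z$, with $\lambda$ positive and continuous on $\D$. So every trajectory in $\D$ tends to $0$.
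\end{proof}

For an orientation-preserving $C^1$ diffeomorphism $\phi$ of $S^2$, put $\widehat\phi(r\xi)=r\phi(\xi)$ for $r\geq0$ and $\xi\in S^2$. This mapping of $\R^3$ preserves the modulus and the orientation. It is bi-Lipschitz, and hence quasiconformal.

\begin{proof}[Proof of Theorem \ref{thm:inverse}]
Choose open spherical caps $B_j$ with $p_j\in B_j$ and $\overline{B_j}\subset D_j$, and let $B$ be their union. Let $\phi_j$ be an orientation-preserving M\"obius transformation of $S^2$ that takes $B_j$ onto the upper hemisphere. Define
\[ F_j=\widehat\phi_j^{\,-1}\circ F\circ\widehat\phi_j,\qquad G=\id+\sum_{j=1}^m(F_j-\id),\qquad f=G\circ\widehat\gamma. \]
Each $F_j$ is quasiregular and is the identity outside the cone over $B_j$. Thus $G$ is continuous, lies in $W^{1,3}_{\rm loc}$, and agrees with one of the $F_j$ near each point other than $0$. It follows that $G$ and $f$ are quasiregular. Moreover,
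\begin{equation}\label{eq:modf}
|f(r\xi)|=\begin{cases}|F(r\phi_j(\gamma(\xi)))|&\text{if }\gamma(\xi)\in B_j,\\ r&\text{if }\gamma(\xi)\notin B.\end{cases}
\end{equation}
So $|f|$ and $|F|$ take the same values on each sphere $S(0,r)$. Therefore $f$, like $F$, is of transcendental type and has order $2$.

On the open cone over $S^2\setminus E$ the mapping $f$ is the identity. This cone therefore misses $J(f)$, which gives $L(f)\subset E$.

For the opposite inclusion, \eqref{eq:F} and \eqref{eq:modf} show that \eqref{eq:ray} holds with $T=2$ whenever $\gamma(\xi)\in B$. By Theorem~\ref{thm:ray}, and because $L(f)$ is closed,
\begin{equation}\label{eq:caps}
\gamma^{-1}(\overline{B})\subset L(f).
\end{equation}
We claim that $\gamma(\xi)\in L(f)$ implies $\xi\in L(f)$. By \eqref{eq:caps} we may assume that $\gamma(\xi)\notin\overline{B}$. Take $y_k\in J(f)$ with $|y_k|\to\infty$ and $y_k/|y_k|\to\gamma(\xi)$, and put $x_k=\widehat\gamma^{\,-1}(y_k)$. For large $k$ we have $f(x_k)=G(y_k)=y_k$, so $x_k\in J(f)$. Since $|x_k|\to\infty$ and $x_k/|x_k|\to\xi$, the claim follows.

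Finally, let $\xi\in D$. By Lemma~\ref{lem:flow} there is $k\geq0$ with $\gamma^{k+1}(\xi)\in B$. Then $\gamma^k(\xi)\in L(f)$ by \eqref{eq:caps}, and $k$ applications of the claim give $\xi\in L(f)$. Hence $E=\overline{D}\subset L(f)$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:inverse} does not depend on Lemma~\ref{lem:contract}. The mapping $f$ is the identity on a ray, so $\mt(r)\leq2r$, and Lemma~\ref{lem:min} already provides the infinite scaling limit required by Lemma~\ref{lem:ray}.
\end{remark}

\begin{remark}
Theorem~\ref{thm:inverse} also realizes the closure of any non-empty open subset of $S^2$ with finitely many components. Indeed, after deleting three points, each component is a quotient of $\D$ by a Fuchsian group. The projection of an open Dirichlet region is then a dense subdomain conformally equivalent to $\D$.
\end{remark}

\end{document}
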